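\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\vec{1}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\eps}{\epsilon}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Uniform samples from MBGW trees]{Uniform samples from multitype Bienaym\'e--Galton--Watson trees: the exact law and all critical scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the genealogy of $k$ individuals sampled uniformly without replacement at time $T$ from a continuous-time multitype Bienaym\'e--Galton--Watson tree. Angtuncio Hern\'andez, Harris and Pardo (2026) computed its law for non-simple, conservative and irreducible processes. We remove these three assumptions, and then use the formula to settle the large-time behaviour of the irreducible critical case.

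With no moment condition beyond the mean and no regularity of the tails, the genealogy, including the types and litters at its branch points, is asymptotically that of an explicit single-type tree. We give a necessary and sufficient condition for it to have a scaling limit under some normalisation of time, show that convergence for $k=2$ forces convergence for every $k$, and list all the limits. They are the coalescents of Harris, Johnston and Pardo (2024), of index $\beta\in(1,2]$, and a family of randomly time-changed Bolthausen--Sznitman coalescents, of index $\beta=1$.
\end{abstract}

\maketitle

\section{Introduction}

A continuous-time multitype Bienaym\'e--Galton--Watson (MBGW) process describes a population in which the lifetime and the litter of an individual depend on its type; see Athreya and Ney \cite{AN}. This paper concerns the tree that relates $k\ge2$ individuals picked at random from such a population.

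Let $[d]:=\{1,\dots,d\}$ be the set of types. An individual of type $i$ lives for an exponential time of rate $\alpha_i>0$. With probability $p_i(\bl)$, $\bl\in\mathbb Z_+^d$, it is then replaced by $\ell_j$ children of type $j$, for each $j\in[d]$. Individuals behave independently and carry Ulam--Harris labels, siblings being numbered in increasing order of type. We write $\p_r$ for the law of the tree started from one individual of type $r$. The vector $\bo Z_t$ counts the individuals of each type alive at time $t$, and $N_t\le\infty$ is their total number. Put $\bo s^{\bl}:=\prod_js_j^{\ell_j}$ and $f_i(\bo s):=\sum_{\bl}p_i(\bl)\bo s^{\bl}$. The process is \emph{simple} if every litter has exactly one member, \emph{conservative} if it does not explode, and \emph{irreducible} if its mean matrix $\bo M:=(\sum_{\bl}\ell_jp_i(\bl))_{i,j}$ is irreducible.

Angtuncio Hern\'andez, Harris and Pardo \cite[Theorem 1]{AHP1} found the law of the genealogy of a uniform sample at a fixed time, for non-simple, conservative and irreducible processes. Their formula was designed as the starting point for large-time results. In the critical case, they obtain the limit under finite second moments in \cite{AHP2}; it has the tree structure found for one type by Harris, Johnston and Roberts \cite{HJR}. The heavy-tailed multitype case is left in \cite{AHP1} for future work. For one type, Harris, Johnston and Pardo \cite{HJP} proved convergence when $f(1-v)-1+v$ is regularly varying with index in $(1,2]$. This leaves open what happens with several types and infinite variance, what happens at index $1$ or without regular variation, and which conditions are necessary. We answer these three questions.

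\subsection{Main results}

On $\{k\le N_T<\infty\}$, choose $k$ distinct individuals alive at time $T$ uniformly at random and label them by $[k]$. At each earlier time, group the labels according to their ancestor. We measure time backwards from $T$ and call $T-t$ the \emph{age} of time $t$. The \emph{genealogy} $\G_T$ of the sample consists of the following data.
\begin{itemize}
\item The \emph{topology} $\Xi=(\Xi_0,\dots,\Xi_M)$ lists the successive partitions, from $\{[k]\}$ to the singletons. The partition $\Xi_h$ arises from $\Xi_{h-1}$ by splitting one block into $g_h\ge2$ blocks, so that $\sum_h(g_h-1)=k-1$.
\item The \emph{ages} $T>A_1>\dots>A_M>0$ are those of the splits.
\item The \emph{mark} $\m_h=(i,\bl,\bo j)$ of the $h$-th split records the type $i$ of the parent, its litter $\bl$, and the types $\bo j\in[d]^{g_h}$ of the children carrying the new blocks, ordered by least element.
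\item The \emph{leaf types} $\iota_1,\dots,\iota_k$ are the types of the sampled individuals.
\end{itemize}
We denote by $\mathfrak g$ a possible value of $\G_T$, with $n$ splits at ages $u_1>\dots>u_n$. Each block $B$ appearing in $\mathfrak g$ is a branch of the tree. It starts at an age $u_B^+$ with a type $i_B^+$, and ends at an age $u_B^-$ with a type $i_B^-$. The block $[k]$ starts at age $T$ with type $r$, and the singleton $\{l\}$ ends at age $0$ with type $\iota_l$.

For a mark $\m=(i,\bl,\bo j)$, let $\bo g\in\mathbb Z_+^d$ count the entries of $\bo j$ of each type, and let $\bl^{\lfloor\bo g\rfloor}$ be the product of the falling factorials $\ell_j(\ell_j-1)\cdots(\ell_j-g_j+1)$. For $\bo y\in(0,1]^d$, define
\[
w_\m(\bo y):=\alpha_ip_i(\bl)\,\bl^{\lfloor\bo g\rfloor}(\one-\bo y)^{\bl-\bo g},\qquad
\bo C(\bo y)_{ij}:=\alpha_i\big(\partial_jf_i(\one-\bo y)-\delta_{i,j}\big).
\]
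For $x\in(0,1)$, let $\bo y_x(u)$ have coordinates $1-\E_i[(1-x)^{N_u}]$, where $(1-x)^\infty=0$. Finally, let the matrices $J_x(u,u')$, $u\ge u'\ge0$, solve
\begin{equation}\label{eq:J}
\partial_uJ_x(u,u')=\bo C(\bo y_x(u))J_x(u,u'),\qquad J_x(u',u')=\bo I .
\end{equation}

\begin{teo}\label{thm:fixed}
For arbitrary rates and offspring laws, $k\ge2$, $T>0$ and $r\in[d]$,
\begin{equation}\label{eq:fixed}
\p_r\big(\G_T\in\dd\mathfrak g,\ k\le N_T<\infty\big)
=\bigg(\int_0^1\frac{x^{k-1}}{(k-1)!}\prod_{B}J_x(u_B^+,u_B^-)_{i_B^+i_B^-}\prod_{h=1}^nw_{\m_h}(\bo y_x(u_h))\,\dd x\bigg)\prod_{h=1}^n\dd u_h .
\end{equation}
\end{teo}

In the conservative case, differentiating the backward equation in its initial condition gives $J_x(u,u')_{ij}=\E_i[Z^{(j)}_{u-u'}(\one-\bo y_x(u'))^{\bo Z_{u-u'}-\bo e_j}]$. Summing over the leaf types and putting $1-x=e^{-\phi}$ then recovers \cite[Theorem 1]{AHP1}. Theorem \ref{thm:fixed} is the easy part of the paper. The main work is to extract from \eqref{eq:fixed} what happens as $T\to\infty$.

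In the remaining results we assume that
\begin{equation}\label{C}\tag{\textbf C}
\text{the process is non-simple, irreducible and critical.}
\end{equation}
Critical means that $\bo M$ is finite and that the Perron root of $\bo C:=\mathrm{diag}(\bm\alpha)(\bo M-\bo I)$ is $0$. Let $\bxi$ and $\bet$ be the positive right and left null vectors of $\bo C$, with $\max_i\xi_i=1$ and $\bet\cdot\bxi=1$. Define
\[
\psi(v):=\sum_{i=1}^d\eta_i\alpha_i\big(f_i(\one-v\bxi)-1+v\xi_i\big),\qquad v\in[0,1].
\]
Let $q$ solve $q'=-\psi(q)$ with $q(0)=1$, and put
\[
a(t):=\frac{q(t)}{\psi(q(t))} .
\]

The function $\psi$ is the branching mechanism of a critical single-type tree, which we call the \emph{projected tree}. At rate $\eta_i\alpha_ip_i(\bl)$, a particle of this tree draws the pair $(i,\bl)$ and keeps each type $j$ member of the litter $\bl$ independently with probability $\xi_j$. If at least two members are kept, they replace the particle; otherwise nothing happens. Writing $\nu(n)$ for the resulting rate of replacement by $n\ge2$ particles, we also let each particle die childless at rate $\sum_n(n-1)\nu(n)$. This tree survives to time $t$ with probability $q(t)$.

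Let $\hat\G_T$, with ages $\hat A_h$, be the genealogy of a uniform $k$-sample from the projected tree at time $T$. The mark of a split is the pair $(i,\bl)$ that caused it, together with the types of the kept members carrying the new blocks. The leaf types are independent of everything else and i.i.d.\ with law $\bet/(\bet\cdot\one)$. From now on, genealogies are conditioned on there being at least $k$ individuals to sample. For large $t$, define $\theta(t)$ by
\[
q(\theta(t))=\max_i\ \p_i(N_t>0)/\xi_i .
\]

\begin{teo}\label{thm:red}
Assume \eqref{C}, and fix $k\ge2$ and $r\in[d]$. As $T\to\infty$, we have $\theta(T)\sim T$ and $\p_r(N_T\ge k)\sim\xi_r\,q(\theta(T))$. Moreover, $\G_T$ and $\hat\G_{\theta(T)}$ can be coupled so that, with probability tending to one, they have the same topology, marks and leaf types, and $\max_h|A_h/\hat A_h-1|\to0$ in probability.
\end{teo}

No regularity is assumed here, and neither genealogy need converge. The law of $\hat\G_T$, marks included, is given explicitly in \eqref{eq:rho} below.

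To describe the limits, recall that in the Bolthausen--Sznitman coalescent \cite{BS,Pit}, when there are $m$ blocks, any given $g$ of them merge at rate $(g-2)!\,(m-g)!/(m-1)!$. Start it from the singletons of $[k]$. Let $\Xi^{\rm BS}$ list its states in reverse order, and let $W_1>W_2>\cdots$ be its merger times.

\begin{teo}\label{thm:lim}
Assume \eqref{C}, and that $\psi$ is regularly varying at $0$ with index $\beta=1+c\in[1,2]$. Then $a(t)/t\to c$, and the following hold for every $k\ge2$ and $r\in[d]$ as $T\to\infty$.
\begin{enumerate}
\item[(a)] If $\beta>1$, then $(\Xi,(A_h/T)_h)$ converges in distribution to the law with density
\begin{equation}\label{eq:HJP}
\frac1{(k-1)!}\int_0^\infty\frac{s^{k-1}}{c\,(1+s)^{1+1/c}}\prod_{h=1}^n\frac{\kappa_{g_h}}{c\,(s+u_h)^{g_h}}\,\dd s,\qquad 1>u_1>\dots>u_n>0,
\end{equation}
where $\kappa_g:=|\beta(\beta-1)\cdots(\beta-g+1)|$.
\item[(b)] If $\beta=1$, then $\Xi$ converges in distribution to $\Xi^{\rm BS}$. If in addition $a$ is regularly varying at infinity with index $\gamma>0$, then
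\[
\Big(\Xi,\big(A_h/a(T)\big)_h\Big)\Longrightarrow\Big(\Xi^{\rm BS},\big(\mathcal E\,(e^{W_h/\gamma}-1)\big)_h\Big),
\]
where $\mathcal E$ is a standard exponential variable independent of the coalescent.
\end{enumerate}
\end{teo}

The substitution $s=(1-w)/w$, $u_h=1-t_h$ identifies \eqref{eq:HJP} with the single-type limit of \cite{HJP}. Our last result says that there are no other scaling limits, whatever the normalisation.

\begin{teo}\label{thm:iff}
Assume \eqref{C} and fix $r\in[d]$. The following are equivalent.
\begin{enumerate}
\item[(i)] For $k=2$, there is a positive function $b$ such that $A_1/b(T)$ converges in distribution to a random variable with values in $(0,\infty)$.
\item[(ii)] The function $a$ is regularly varying with an index $\gamma\in(0,1]$, and $a(t)/t$ has a limit $c\in[0,1]$.
\item[(iii)] For every $k\ge2$, $(\Xi,(A_h/a(T))_h)$ converges in distribution to a limit whose ages lie in $(0,\infty)$.
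\end{enumerate}
In that case $\psi$ is regularly varying with index $1+c$, and the limit is given by Theorem \ref{thm:lim}. In particular, \emph{(i)} holds with $b(T)=T$ if and only if $\psi$ is regularly varying with index in $(1,2]$.
\end{teo}

\begin{remark}
Every limit in Theorem \ref{thm:lim}(b) occurs. Take one type and a critical litter size $L$. If $\E[L;L>n]$ is slowly varying, then $\psi(v)\sim\alpha_1v\,\E[L;L>1/v]$. The choice $\E[L;L>n]\sim(\log n)^{-p}$ gives $\gamma=p/(1+p)$. Thus the common ancestor of the sample has an age of order $T^{p/(1+p)}$, much smaller than $T$. The choice $\exp(-\sqrt{\log n})$ gives $\gamma=1$ and $c=0$. For $1/\log\log n$ the function $a$ is slowly varying, so the topology converges but the ages have no scaling limit.
\end{remark}

Theorem \ref{thm:iff} concerns topology and ages together; we do not characterise when the topology alone converges. Nor do we treat reducible or non-critical processes at large times.

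\subsection{Outline of proof}

Theorem \ref{thm:fixed} is proved in Section \ref{sec:fixed} by summing over the possible ancestral lines of the sample. This requires no change of measure, and so no moment or structural assumption.

Theorem \ref{thm:red} is proved in Section \ref{sec:red}. Each factor in \eqref{eq:fixed} decreases when $\bo y_x$ increases, and $\bo y_x$ lies below a time shift of the vector of survival probabilities. Along that particular trajectory, the linear system \eqref{eq:J} has a known nonnegative solution, namely the density of the extinction time. This gives a lower bound for \eqref{eq:fixed} by the corresponding formula for the projected tree. A lower bound suffices, because both laws have total mass one.

Section \ref{sec:lim} deals with the projected tree. Theorem \ref{thm:lim} follows by passing to the limit in its density. For Theorem \ref{thm:iff} we distinguish two cases. If $a(t)/t\not\to0$, the behaviour of the limit law of $A_1$ near $0$ forces $a$ to be asymptotically linear. If $a(t)/t\to0$, its behaviour near $\infty$ forces $a$ to be regularly varying. The second case needs an a priori bound on $a(4t)/a(t)$, which is proved in the Appendix.

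\subsection{Related works on genealogies of branching processes}

Writing a uniform sample as a mixture of Bernoulli or Poisson samples is an established idea; see Lambert \cite{Lam}, Johnston \cite{Joh}, Johnston and Lambert \cite{JL}, and \cite{AHP1,HJP}. The paper \cite{JL} already covers multitype processes. Besides uniform sampling, \cite{AHP2} treats two type-dependent schemes, which we do not consider. Foutel-Rodier and Schertzer \cite{FS} study critical processes with general types under moment assumptions. For the supercritical multitype case, see Krasnowska, Jenkins and Johansen \cite{KJJ}.

The function $\psi$ comes from the theory of Yaglom limits. Slack \cite{Sla} for one type, and Vatutin \cite{Vat} and Goldstein and Hoppe \cite{GH} for several, showed that regular variation is necessary and sufficient for the conditioned population size to converge under the classical normalisation. Vatutin also found the limit law of the age of the common ancestor of the whole population. Theorem \ref{thm:iff} is a counterpart of these converses for sampled genealogies, with an arbitrary normalisation. Its proof does not use them. Without regular variation, a single critical process can have a very rich set of subsequential limits, as shown by Iyer, Leger and Pego \cite{ILP}.

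At index $1$, Lager\aa s and Sagitov \cite{LS} studied the reduced tree of the whole single-type population. The Bolthausen--Sznitman coalescent is known to arise from Neveu's branching process \cite{BLG} and from fixed-size populations with offspring tails of index $1$ \cite{Sch}. To our knowledge, Theorem \ref{thm:lim}(b) and the necessity part of Theorem \ref{thm:iff} are new even for one type.

\section{The genealogy at a fixed time}\label{sec:fixed}

Inequalities between vectors or matrices are understood entrywise. Conditioning on the first reproduction event gives
\[
1-\bo y_x(u)_i=(1-x)e^{-\alpha_iu}+\int_0^u\alpha_ie^{-\alpha_i(u-v)}f_i(\one-\bo y_x(v))\,\dd v .
\]
Hence $\bo y_x$ is continuous and $\bo y_x(u)_i\ge xe^{-\alpha_iu}>0$. Since $f_i$ is smooth on $[0,1)^d$, the coefficients of \eqref{eq:J} are finite and continuous, even when $\bo M$ is infinite. Put $\bo D:=\mathrm{diag}(\bm\alpha)$ and $\bo N(v):=\bo C(\bo y_x(v))+\bo D\ge0$. Iterating the variation of constants formula, we get
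\begin{equation}\label{eq:Dyson}
J_x(u,u')=\sum_{m\ge0}\int_{u>v_1>\dots>v_m>u'}e^{-(u-v_1)\bo D}\bo N(v_1)e^{-(v_1-v_2)\bo D}\cdots\bo N(v_m)e^{-(v_m-u')\bo D}\,\dd v_1\cdots\dd v_m .
\end{equation}
In particular, $J_x$ is nonnegative and is an increasing function of the coefficients in \eqref{eq:J}.

\subsection{Histories}

A $k$-tuple $\bo v$ of distinct individuals alive at time $T$ has finitely many ancestors, whether or not the process explodes. Its \emph{history} lists the reproduction events of its strict ancestors. For each event it records the age, the block of labels carried by the parent, the partition of this block among the children, and the mark. Events at which the block stays in one piece are included; their marks have $\bo j$ of length one.

\begin{propo}\label{prop:hist}
For $x\in(0,1)$ and a history $\mathfrak h$,
\[
\E_r\Big[\sum_{\bo v}\bo 1_{\{\text{history of }\bo v\in\dd\mathfrak h\}}(1-x)^{N_T-k}\Big]
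=\prod_{\text{ancestors}}e^{-\alpha_i\zeta}\prod_{\text{events}}w_\m(\bo y_x(u))\,\dd u .
\]
The first product runs over the members of $\bo v$ and their ancestors, $i$ being the type and $\zeta$ the time lived before $T$. In the second, $u$ and $\m$ are the age and mark of the event.
\end{propo}

\begin{proof}
Given $\mathfrak h$, the Ulam--Harris labels of the ancestors are determined by choosing, at each event, which children carry the blocks. There are $\bl^{\lfloor\bo g\rfloor}$ choices at an event with mark $(i,\bl,\bo j)$. For each system of choices, the lifetimes and litters of these finitely many individuals agree with $\mathfrak h$ with density $\prod e^{-\alpha_i\zeta}\prod\alpha_ip_i(\bl)$. Conditionally on this, the other children found independent trees, which contain the remaining $N_T-k$ individuals. A child of type $j$ born at age $u$ therefore contributes a factor $1-\bo y_x(u)_j$, and each event has $\bl-\bo g$ such children.
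\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

We have $\sum_{\bl}w_{(i,\bl,j)}(\bo y_x(v))=\bo N(v)_{ij}$. In Proposition \ref{prop:hist}, sum over the number, ages and marks of the events at which a block $B$ stays in one piece. By \eqref{eq:Dyson}, this produces the factor $J_x(u_B^+,u_B^-)_{i_B^+i_B^-}$. It remains to integrate against $x^{k-1}\dd x/(k-1)!$ and to use
\[
\frac1{(k-1)!}\int_0^1x^{k-1}(1-x)^{N-k}\,\dd x=\frac{\bo 1_{\{N<\infty\}}}{N(N-1)\cdots(N-k+1)},\qquad k\le N\le\infty .
\]
All terms are nonnegative, so sums and integrals may be interchanged.\qed

\section{Reduction to the projected tree}\label{sec:red}

We assume \eqref{C} from now on.

\subsection{Properties of the projected tree}

Since $\bo M\bxi=\bxi$, we have
\[
\psi(v)=\sum_{n\ge2}\nu(n)\big((1-v)^n-1+nv\big),\qquad\sum_nn\nu(n)<\infty .
\]
Some $\nu(n)$ is positive. Otherwise $\bo M$ would be irreducible and substochastic with spectral radius $1$, hence stochastic, and the process would be simple. Thus $\psi$ is strictly convex, $\psi(0)=\psi'(0)=0$, and $\psi'$ is concave. It follows that
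\begin{equation}\label{eq:psi}
\psi(v)\le v\psi'(v)\le2\psi(v),\qquad v\psi''(v)\le\psi'(v).
\end{equation}
Put $\chi(t):=\psi'(q(t))$, a decreasing function. We have $a'=a\chi-1$ and $(1/\chi)'=(\psi\psi''/\psi'^2)(q)$. Hence $a$ increases strictly to infinity, and
\begin{equation}\label{eq:a}
1\le a\chi\le2,\qquad 0\le a'\le1,\qquad 0\le(1/\chi)'\le1 .
\end{equation}
For $g\ge2$, let $I_g(v):=\int_0^vw^{g-2}|\psi^{(g)}(w)|\,\dd w$. If $X_n$ is binomial with parameters $n-1$ and $v$, then
\begin{equation}\label{eq:bin}
\begin{gathered}
\psi'(v)=\sum_nn\nu(n)\p(X_n\ge1),\qquad
\frac{v^{g-1}|\psi^{(g)}(v)|}{(g-1)!}=\sum_nn\nu(n)\p(X_n=g-1),\\
\frac{I_g(v)}{(g-2)!}=\sum_nn\nu(n)\p(X_n\ge g-1).
\end{gathered}
\end{equation}

Let $S_T$ be a random variable with $\p(S_T>s)=q(T+s)/q(T)$. Its density is $\pi_T(s):=\psi(q(T+s))/q(T)$. With $\sigma=a(T)$, its hazard rate $1/a(T+s)$ lies between $1/(\sigma+s)$ and $1/\sigma$. Therefore
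\begin{equation}\label{eq:S}
\p(S_T>s)\le\frac{\sigma}{\sigma+s},\qquad \frac1\sigma e^{-2s/\sigma}\le\pi_T(s)\le\frac1\sigma .
\end{equation}

Apply Theorem \ref{thm:fixed} to the projected tree and substitute $x=q(s)$. Then $\bo y_x(u)=q(s+u)$ and $J_x(u,u')=\psi(q(s+u))/\psi(q(s+u'))$. Keeping track of the marks, the count in Proposition \ref{prop:hist} gives a split the weight
\[
\hat w_\m(v):=\eta_i\,\bxi^{\bo g}\,w_\m(v\bxi),\qquad \m=(i,\bl,\bo j).
\]
These weights add up to $|\psi^{(g)}(v)|$ over the marks with $\bo j\in[d]^g$. Divide \eqref{eq:fixed} by $q(T)$ and keep $s$ as an extra coordinate. We obtain the measure $\rho_T$ with density
\begin{equation}\label{eq:rho}
\rho_T(s,\mathfrak g)=\frac{\pi_T(s)\,a(s)^{k-1}}{(k-1)!}\prod_{h=1}^n\psi(q(s+u_h))^{g_h-1}\,\hat w_{\m_h}(q(s+u_h))\prod_{l=1}^k\frac{\eta_{\iota_l}}{\bet\cdot\one}.
\end{equation}
Its total mass is the probability that the projected tree has at least $k$ particles at time $T$, given that it survives. After normalisation, its $\mathfrak g$-marginal is the law of $\hat\G_T$. Summing over marks and leaf types leaves
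\begin{equation}\label{eq:rho2}
\frac{\pi_T(s)}{(k-1)!}\prod_{h=1}^n\Big(\frac{a(s)}{a(s+u_h)}\Big)^{g_h-2}\mu_{g_h,s}(u_h),\qquad
\mu_{g,s}(u):=\frac{a(s)}{a(s+u)}\,v^{g-1}|\psi^{(g)}(v)|\Big|_{v=q(s+u)} .
\end{equation}
By \eqref{eq:a} and \eqref{eq:bin},
\begin{equation}\label{eq:mu}
\int_u^\infty\mu_{g,s}(u')\,\dd u'=a(s)I_g(q(s+u))\le2(g-2)!,\qquad \mu_{g,s}(u)\le\frac{2(g-1)!}{a(s+u)} .
\end{equation}

\begin{lemma}\label{lem:tight}
The total mass of $\rho_T$ tends to $1$, and its $s$-marginal is at most $C_k\pi_T$ for a constant $C_k$. For $L\ge2$, and with $u_{n+1}:=0$, let
\[
E_T(L):=\Big\{L\le s\le La(T),\quad u_1\le T-a(T)/L,\quad u_h-u_{h+1}\ge\sqrt{a(L)}\ \text{ for all }h\le n\Big\}.
\]
Then $\lim_{L\to\infty}\liminf_{T\to\infty}\rho_T(E_T(L))=1$.
\end{lemma}

\begin{proof}
Given survival, the generating function of the population size at the point $1-q(1)$ equals $1-q(T+1)/q(T)\le1/a(T)$. So the population size tends to infinity in probability, which is the first claim.

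There are finitely many topologies, and \eqref{eq:rho2} is at most $\pi_T(s)\prod_h\mu_{g_h,s}(u_h)$. The first bound in \eqref{eq:mu} gives the second claim. By \eqref{eq:S}, the condition on $s$ therefore fails with mass $O(L/a(T)+1/L)$. The second bound in \eqref{eq:mu} shows that, on $\{s\ge L\}$, a gap condition fails with mass $O(a(L)^{-1/2})$. It also shows that the condition on $u_1$ fails with mass $O(1/L)$, because $a(u)\ge a(T)/2$ for $u\ge T-a(T)/L$.
\end{proof}

\subsection{Survival probabilities and branch weights}

Let $Q_i(t):=\p_i(N_t>0)$, and write $\tilde q:=q\circ\theta=\max_iQ_i/\xi_i$ and $\tilde\psi:=\psi\circ\tilde q$. The backward equation reads
\[
\bo Q'=\bo C\bo Q-\bo R(\bo Q),\qquad R_i(\bo y):=\alpha_i\big(f_i(\one-\bo y)-1+(\bo M\bo y)_i\big).
\]
The map $\bo R$ is nonnegative and nondecreasing, and $\bet\cdot\bo R(v\bxi)=\psi(v)$. The Jacobian of $\bo y\mapsto\bo C\bo y-\bo R(\bo y)$ is $\bo C(\bo y)$, which tends to $\bo C$ as $\bo y\to0$. By the Perron--Frobenius theorem, $e^{t\bo C}\to\bxi\bet^\top$ as $t\to\infty$.

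\begin{lemma}\label{lem:Q}
As $t\to\infty$, we have $\bo Q(t)\to0$, $\bo Q(t)\sim\tilde q(t)\bxi$ and $-\bo Q'(t)\sim\tilde\psi(t)\bxi$. The function $\theta$ is locally Lipschitz, and $\theta'(t)\to1$ outside a null set.
\end{lemma}

\begin{proof}
The vector $\bo Q(t)$ decreases to an equilibrium $\bo y$. Multiplying $\bo C\bo y=\bo R(\bo y)$ by $\bet$ gives $\bo R(\bo y)=0$. Hence $\bo y=v\bxi$ with $\psi(v)=0$, that is, $\bo y=0$.

The nonnegative vectors $\bo Q$ and $-\bo Q'$ solve linear systems with matrices $\int_0^1\bo C(\lambda\bo Q)\,\dd\lambda$ and $\bo C(\bo Q)$, both of which tend to $\bo C$. They are nonzero, since $-\bet\cdot\bo Q'=\bet\cdot\bo R(\bo Q)>0$. If $\bo z$ denotes either vector, then $\bo z(t+K)=(e^{K\bo C}+o(1))\bo z(t)$ for each fixed $K$. As $K$ may be taken large, it follows that $\bo z(t)\sim(\bet\cdot\bo z(t))\bxi$.

In particular $(1-o(1))\tilde q\bxi\le\bo Q\le\tilde q\bxi$. By \eqref{eq:psi}, $\psi(\lambda v)\ge\lambda^2\psi(v)$ for $\lambda\le1$. The monotonicity of $\bo R$ then gives $-\bet\cdot\bo Q'\sim\tilde\psi$. Finally, at almost every $t$ we have $\tilde q'=Q_i'/\xi_i$ for some $i$, and $\theta'=-\tilde q'/\tilde\psi$.
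\end{proof}

\begin{lemma}\label{lem:J}
Let $\eps>0$, and choose $K$ with $e^{-\eps/2}\bxi\bet^\top\le e^{K\bo C}\le e^{\eps/2}\bxi\bet^\top$. For all large $s$, with $x=e^{-\eps}\tilde q(s)/(\bet\cdot\one)$,
\[
\bo y_x(u)\le\tilde q(s+u)\bxi\quad(u\ge K),\qquad
J_x(u,u')\ge e^{-2\eps}\,\frac{\tilde\psi(s+u)}{\tilde\psi(s+u')}\,\bxi\bet^\top\quad(u'\ge0,\ u\ge u'+K).
\]
\end{lemma}

\begin{proof}
We have $\bo y_x(u)_i\le x\E_i[N_u]$, that is, $\bo y_x(u)\le xe^{u\bo C}\one$. Since $\tilde q(s+K)\sim\tilde q(s)$, Lemma \ref{lem:Q} gives
\[
\bo y_x(K)\le e^{-\eps/2}\tilde q(s)\bxi\le\bo Q(s+K)
\]
for large $s$. Both $\bo y_x$ and $\bo Q$ evolve by composition with the generating functions of $\bo Z$, which preserve order. Hence $\bo y_x(u)\le\bo Q(s+u)\le\tilde q(s+u)\bxi$ for $u\ge K$.

Let $J^*$ be defined as in \eqref{eq:J}, with $\bo Q$ in place of $\bo y_x$. The matrix $\bo C(\bo y)$ is nonincreasing in $\bo y$, so \eqref{eq:Dyson} gives $J_x(u,u'+K)\ge J^*(s+u,s+u'+K)$. Also, $\bo Q'(t)=J^*(t,t')\bo Q'(t')$. By Lemma \ref{lem:Q}, and because $\tilde\psi$ decreases, for large $s$
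\[
J_x(u,u'+K)\,\bxi\ge e^{-\eps}\frac{\tilde\psi(s+u)}{\tilde\psi(s+u'+K)}\,\bxi\ge e^{-\eps}\frac{\tilde\psi(s+u)}{\tilde\psi(s+u')}\,\bxi .
\]
As $x\to0$, we have $\bo y_x\to0$ uniformly on $[0,\infty)$, so $J_x(u'+K,u')\to e^{K\bo C}$ uniformly in $u'$. Thus $J_x(u'+K,u')\ge e^{-\eps}\bxi\bet^\top$ for large $s$. We conclude by writing $J_x(u,u')=J_x(u,u'+K)J_x(u'+K,u')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

Lemma \ref{lem:Q} gives $\hat T:=\theta(T)\sim T$. Fix $\eps>0$, and take $K$ as in Lemma \ref{lem:J}. Regard the integrand of \eqref{eq:fixed} as a measure in $(x,\mathfrak g)$, and divide it by $\xi_rq(\hat T)$. Call the result $\Lambda_T$. Since $\p_r(N_T\ge k)\le Q_r(T)\le\xi_rq(\hat T)$, its total mass is at most $1$.

For small $x$, define $s$ as in Lemma \ref{lem:J}, and put
\[
\hat s:=\theta(s),\qquad\hat u_h:=\theta(s+u_h)-\theta(s).
\]
Let $\hat{\mathfrak g}$ be $\mathfrak g$ with the ages $u_h$ replaced by $\hat u_h$. We claim that, for all large $L$ and then all large $T$, the image of $\Lambda_T$ under $(x,\mathfrak g)\mapsto(\hat s,\hat{\mathfrak g})$ dominates $e^{-6k\eps}\rho_{\hat T}$ on $E_{\hat T}(L)$.

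Take $(\hat s,\hat{\mathfrak g})\in E_{\hat T}(L)$, and define $s$ and $u_h$ by inverting the relations above. For large $L$, the number $s$ is large enough for Lemma \ref{lem:J} to apply and for $e^{-\eps}\le\theta'\le e^\eps$ to hold a.e.\ on $[s,\infty)$. Moreover, $u_h-u_{h+1}\ge e^{-\eps}\sqrt{a(L)}\ge K$. Since $\hat s\le La(\hat T)$, $a(\hat T)\to\infty$ and $\theta'\to1$, we have, uniformly on $E_{\hat T}(L)$,
\begin{equation}\label{eq:shift}
\theta(s+T)=\hat s+\hat T+o(a(\hat T)).
\end{equation}
This has two consequences for large $T$. First,
\[
\theta(s+u_1)\le\hat s+\hat T-a(\hat T)/L\le\theta(s+T-K),
\]
so that $u_1\le T-K$. Second, $\tilde\psi(s+T)\ge e^{-\eps}\psi(q(\hat s+\hat T))$, because the logarithmic derivative of $\psi\circ q$ is $-\chi$, and $\chi\le2/a(\hat T)$ on $[\hat T,\infty)$.

Every branch of $\mathfrak g$ thus has length at least $K$, and there are at most $2k-1$ branches. By Lemma \ref{lem:J}, and because $w_\m$ is nonincreasing, the product over blocks and splits in \eqref{eq:fixed} is at least
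\[
e^{-4k\eps}\,\xi_r\,\frac{\tilde\psi(s+T)}{\tilde\psi(s)^k}\prod_{h=1}^n\tilde\psi(s+u_h)^{g_h-1}\,\hat w_{\m_h}(\tilde q(s+u_h))\prod_{l=1}^k\eta_{\iota_l}.
\]
Furthermore,
\[
x^{k-1}|\dd x|=e^{-k\eps}(\bet\cdot\one)^{-k}\,\tilde q(s)^{k-1}\tilde\psi(s)\,\dd\hat s,\qquad\dd u_h\ge e^{-\eps}\,\dd\hat u_h .
\]
Since $\tilde q(s+u_h)=q(\hat s+\hat u_h)$ and $n\le k-1$, comparison with \eqref{eq:rho} proves the claim.

Normalising $\Lambda_T$ and $\rho_{\hat T}$ to probability measures only increases them. So there is a coupling under which, with probability at least $e^{-6k\eps}\rho_{\hat T}(E_{\hat T}(L))$, the two genealogies have the same topology, marks and leaf types, and $e^{-\eps}\le\hat A_h/A_h\le e^\eps$ for all $h$. The total mass of $\Lambda_T$ obeys the same lower bound. By Lemma \ref{lem:tight}, the theorem follows on letting $\eps\to0$ and $L\to\infty$ slowly enough as $T\to\infty$.\qed

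\section{Limiting genealogies}\label{sec:lim}

By Theorem \ref{thm:red}, it suffices to prove Theorems \ref{thm:lim} and \ref{thm:iff} for the projected tree. Indeed, $\theta$ is a homeomorphism between neighbourhoods of infinity, $\theta(T)\sim T$, and $a(\theta(T))\sim a(T)$ whenever $a$ is regularly varying. In this section and in the Appendix we work with the projected tree and drop the hats.

\subsection{Proof of Theorem \ref{thm:lim}}

As $v\to0$, the functions $\lambda\mapsto\psi(\lambda v)/\psi(v)$ converge to $\lambda^\beta$. They and all their derivatives are convex or concave, so the derivatives converge too. Hence
\begin{equation}\label{eq:kappa}
v^g|\psi^{(g)}(v)|/\psi(v)\longrightarrow\kappa_g,\qquad g\ge1.
\end{equation}
In particular $a'=a\chi-1\to c$, and $a(t)/t\to c$. By Lemma \ref{lem:tight} and \eqref{eq:S}, the $\rho_T$-mass of $\{s/a(T)\notin[1/L,L]\}$ is $O(1/L)$, uniformly in $T$. We may therefore keep $s/a(T)$ in a compact subset of $(0,\infty)$.

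(a) Let $c>0$. Uniformly for $s$ in compact subsets of $(0,\infty)$ and $u\in[0,1]$,
\[
T\pi_T(Ts)\to\frac{1}{c\,(1+s)^{1+1/c}},\qquad\frac{a(Ts)}{a(Ts+Tu)}\to\frac s{s+u},\qquad T\mu_{g,Ts}(Tu)\to\frac{\kappa_g\,s}{c\,(s+u)^2}.
\]
Substituting in \eqref{eq:rho2} gives \eqref{eq:HJP}.

(b) Let $c=0$. Since $a'\to0$, we have $a(T)\pi_T(a(T)y)\to e^{-y}$ locally uniformly in $y$. Fix $y>0$, let $s=a(T)y$, and change variables from $u$ to
\[
z=\log\frac{a(s+u)}{a(s)} .
\]
Here $\kappa_1=1$ and $\kappa_g=0$ for $g\ge2$. So \eqref{eq:bin} and \eqref{eq:kappa} give $I_g(v)\sim(g-2)!\,\psi(v)/v$. By \eqref{eq:mu}, the image of $\mu_{g,s}(u)\,\dd u$ assigns to $(z,\infty)$ the mass
\[
e^{-z}a(s+u)I_g(q(s+u))\longrightarrow(g-2)!\,e^{-z}.
\]
The constraint $u_1<T$ becomes $z_1<\log(a(s+T)/a(s))$. This bound tends to infinity, because $a(s)=o(s)=o(a(T))$. It follows from \eqref{eq:rho2} and dominated convergence that the law of $(s/a(T),\Xi,(z_h)_h)$ under $\rho_T$ converges weakly to the measure with density
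\[
e^{-y}\,\frac1{(k-1)!}\prod_{h=1}^n(g_h-2)!\,e^{-(g_h-1)z_h},\qquad z_1>\dots>z_n>0 .
\]
This is the law of $(\mathcal E,\Xi^{\rm BS},(W_h)_h)$. Indeed, let $m_h$ be the number of blocks of $\Xi_h$. The merger rates $(g_h-2)!\,(m_{h-1}-1)!/(m_h-1)!$ have product $\prod_h(g_h-2)!/(k-1)!$, and the total merger rate with $m$ blocks is $m-1$.

If $a$ is regularly varying with index $\gamma>0$, its inverse is regularly varying with index $1/\gamma$. Then $(s+u_h)/s-e^{z_h/\gamma}\to0$, uniformly for bounded $z_h$, which gives the last assertion.\qed

\subsection{The converse on the linear scale}

Let $k=2$, and write $A^T$ for the age of the only split. Here $\mu_{2,s}(u)=-a(s)\chi'(s+u)$. By \eqref{eq:rho2} and Lemma \ref{lem:tight}, uniformly in $0\le u<u'\le T$,
\begin{equation}\label{eq:pair}
\p(u<A^T\le u')=\E\big[a(S_T)\big(\chi(S_T+u)-\chi(S_T+u')\big)\big]+o(1).
\end{equation}
The variable under the expectation lies in $[0,2]$.

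\begin{propo}\label{prop:lin}
If \emph{(i)} holds and $\limsup_{t\to\infty}a(t)/t>0$, then $a(t)/t$ converges.
\end{propo}

\begin{proof}
Let $A$ be the limit in (i), and take $T_n\to\infty$ with $a(T_n)/T_n\to c>0$. We show that $c$ is determined by the law of $A$. This is enough, since the limit points of the continuous function $a(t)/t$ form an interval.

\emph{Step 1: a limiting profile.} By \eqref{eq:a}, along a subsequence,
\[
a(T_nt)/T_n\to\bar a(t),\qquad 1/(T_n\chi(T_nt))\to1/\bar\chi(t),
\]
locally uniformly on $[0,\infty)$. Both limits are nondecreasing and $1$-Lipschitz, with $\bar a(0)=0$ and $\bar a(1)=c$. Let $t_0\in[0,1)$ be the last zero of $\bar a$. On $(t_0,\infty)$ we have
\[
1\le\bar a\bar\chi\le2,\qquad\bar a'=\bar a\bar\chi-1,\qquad|\bar\chi'|\le\bar\chi^2\ \text{ a.e.},
\]
and $\bar\chi(t_0+)=\infty$.

The function $|\chi'(t)|\exp(\int_0^t\chi)=\psi(1)\psi''(q(t))$ is nondecreasing. Hence, for $t_0<t_1<t_2\le t<t'$,
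\[
\frac{\bar\chi(t)-\bar\chi(t')}{t'-t}\ge e^{-t'\bar\chi(t_1)}\,\frac{\bar\chi(t_1)-\bar\chi(t_2)}{t_2-t_1}.
\]
Since $\bar\chi(t_0+)=\infty$, we can choose $t_1$ and $t_2$ arbitrarily close to $t_0$ with $\bar\chi(t_1)>\bar\chi(t_2)$. So $|\bar\chi'|$ is a.e.\ bounded away from $0$ on compact subsets of $(t_0,\infty)$.

\emph{Step 2: the normalisation.} Fix $t>t_0$. The density of $S_{tT_n}/T_n$ converges pointwise, and hence in $L^1$, to the probability density
\[
\bar\pi_t(s):=\frac1{\bar a(t+s)}\exp\Big(-\int_t^{t+s}\frac{\dd w}{\bar a(w)}\Big).
\]
By \eqref{eq:pair}, for $0<u<t$,
\[
\liminf_n\p(A^{tT_n}>uT_n)\ge\Gamma_t(u):=\int_{t_0}^\infty\bar\pi_t(s)\bar a(s)\big(\bar\chi(s+u)-\bar\chi(s+t)\big)\dd s>0 .
\]
When $u>t_0$, the probabilities converge to $\Gamma_t(u)$. On the other hand, $A^{tT_n}\le tT_n$. So every subsequential limit of $b(tT_n)/T_n$ is a number $b_*\in(0,\infty)$ for which $b_*A$ has essential supremum $t$. Multiplying $b$ by a constant, we may assume that $A$ has essential supremum $1$. Then $A^{tT_n}/T_n\Rightarrow tA$, and
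\begin{equation}\label{eq:self}
\p(A>u/t)=\Gamma_t(u),\qquad t_0<u<t .
\end{equation}

\emph{Step 3: $t_0=0$.} Taking $t=1$ in \eqref{eq:self} and using Step 1, we get $\p(A>1-\eps)\ge c_1\eps$ for some $c_1>0$ and all small $\eps$. Suppose that $t_0>0$, and take $t=(1+2\eps)t_0$ and $u=(1-\eps)t>t_0$. For $s>t_0$,
\[
\bar a(s)\big(\bar\chi(s+u)-\bar\chi(s+t)\big)\le\bar a(s)\bar\chi(s+u)^2\eps t\le2\bar\chi(2t_0)\,\eps t .
\]
By \eqref{eq:S}, $\int_{t_0}^\infty\bar\pi_t\le\bar a(t)/t_0\le2\eps$. Hence $\p(A>1-\eps)=O(\eps^2)$, a contradiction.

\emph{Step 4: rigidity.} Now \eqref{eq:pair} gives, for all $0<u<t$,
\[
\p(A\le u/t)=\int_0^\infty\bar\pi_t(s)\,\bar a(s)\big(\bar\chi(s)-\bar\chi(s+u)\big)\dd s .
\]
Let $\Delta(u):=\int_0^1\bar a(s)(\bar\chi(s)-\bar\chi(s+u))\,\dd s$. By Fatou's lemma,
\[
\liminf_{u\to0}\frac{\Delta(u)}u\ge\int_0^1\frac{|\bar\chi'|}{\bar\chi}=\infty .
\]
For each $\eps>0$, the range $s>\eps$ contributes at most $2\bar\chi(\eps)u$ to $\p(A\le u/t)$ and to $\Delta(u)$. As $\bar\pi_t$ is continuous at $0$, we deduce that
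\begin{equation}\label{eq:small}
\p(A\le u/t)\sim\Delta(u)/\bar a(t)\qquad\text{as }u\to0,\text{ for every }t>0 .
\end{equation}
Thus $\bar a(t)/\bar a(1)=\lim_{u\to0}\p(A\le u)/\p(A\le u/t)$. This function of $t$ is multiplicative and continuous, so it is a power. It is also Lipschitz on $[0,\infty)$ and vanishes at $0$, so $\bar a(t)=ct$. Then $\bar\chi(t)=(1+c)/(ct)$, and \eqref{eq:small} becomes
\[
\p(A\le u)\sim(1+1/c)\,u\log(1/u).
\]
This determines $c$.
\end{proof}

\subsection{The converse on sublinear scales}\label{sec:sub}

In this subsection we assume that (i) holds and that $a(t)/t\to0$. We use $\sigma=a(T)$ as the parameter and write $S(\sigma):=S_T$, or just $S$. Define
\[
H_\sigma(u):=\E\Big[\frac{a(S)}{a(S+u)}\Big],\qquad D(t):=\frac{a(4t)}{a(t)} .
\]
Note that $H_\sigma$ is the tail function of a law on $(0,\infty)$, and that it depends continuously on $\sigma$.

\begin{lemma}\label{lem:H}
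As $T\to\infty$, $\sup_{u\ge0}|\p(A^T>u)-H_\sigma(u)|\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $S/\sigma$ is tight, so $a(S)/\sigma\to0$ in probability. Hence $H_\sigma(T)$ and $\E[a(S)\chi(S+T)]$ tend to $0$. In view of \eqref{eq:pair} and $\chi=(1+a')/a$, it remains to bound $\E[a(S)a'(S+u)/a(S+u)]$. For any $L$, this is at most
\[
\frac1L+\frac1\sigma\int_0^{L\sigma}\min\Big(1,\frac{a(L\sigma)}{a(s+u)}\Big)a'(s+u)\,\dd s\le\frac1L+\int_0^L\min\Big(1,\frac{a(L\sigma)}{\sigma z}\Big)\dd z .
\]
Here we substituted $\sigma z=a(s+u)$, so that $z$ runs over an interval of length at most $L$. The last integral does not depend on $u$ and tends to $0$.
\end{proof}

Let $A$ be the limit in (i), put $H(z):=\p(A>z)$, and regard $b$ as a function of $\sigma$. By Lemma \ref{lem:H}, for every $z>0$,
\begin{equation}\label{eq:conv}
H(z)\le\liminf_{\sigma\to\infty}H_\sigma(zb(\sigma))\le\limsup_{\sigma\to\infty}H_\sigma(zb(\sigma))\le H(z-).
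\end{equation}
We may assume that $b$ is continuous. Indeed, we can replace $b(\sigma)$ by the unique $b$ for which the law with tail $H_\sigma$ has Laplace transform $\E[e^{-A}]$ at $1/b$; the two choices are asymptotically equivalent. Also $b(\sigma)\to\infty$, because $S\to\infty$ in probability and $a'\le1$ give $H_\sigma(u)\to1$ for fixed $u$. Thus every large number is a value $b(\sigma)$ with $\sigma$ large.

We need two elementary bounds. Restricting to $\{t\le S\le2t\}$ and using \eqref{eq:S} gives
\begin{equation}\label{eq:low}
H_\sigma(u)\ge\frac t\sigma e^{-4t/\sigma}\frac{a(t)}{a(2t+u)},\qquad t,u>0 .
\end{equation}
Next, with $m:=\E[a(S);S\le v]$, we have $m/a(u+v)\le H_\sigma(u)\le m/a(u)+\p(S>v)$. Therefore
\begin{equation}\label{eq:key}
\frac{a(u_1)}{a(u_2+v)}\Big(H_\sigma(u_1)-\p(S>v)\Big)\le H_\sigma(u_2),\qquad u_1,u_2,v>0 .
\end{equation}

If $D(t)\le L$ for some $t\in[\sigma/L,\sigma]$, then \eqref{eq:low} gives $H_\sigma(2\sigma/L)\ge H_\sigma(2t)\ge e^{-4}L^{-2}$. Since $H(\infty)=0$, we deduce from \eqref{eq:conv} that for each $L\ge1$ there is $\delta(L)\in(0,1]$ such that, for all large $\sigma$,
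\begin{equation}\label{eq:delta}
\min_{\sigma/L\le t\le\sigma}D(t)\le L\quad\Longrightarrow\quad b(\sigma)\ge\delta(L)\sigma .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:dom}
We have $\limsup_{t\to\infty}D(t)<\infty$.
\end{lemma}

\begin{propo}\label{prop:sub}
If \emph{(i)} holds and $a(t)/t\to0$, then $a$ is regularly varying with index in $(0,1]$.
\end{propo}

\begin{proof}
Choose $L$ with $D(t)\le L$ for all large $t$. This has three consequences.
\begin{itemize}
\item By \eqref{eq:delta}, $b(\sigma)\ge\delta\sigma$ for large $\sigma$, where $\delta=\delta(L)$.
\item We have $a(T+s)\le L\sigma$ for $s\le3T$, and $T/\sigma\to\infty$. So, for each fixed $y$, $\p(S>y\sigma)\le e^{-y/L}$ for large $\sigma$.
\item We have $H_\sigma(4u)\ge H_\sigma(u)/L$ for large $u$. So $H(4z)\ge H(z)/L$ for all $z>0$, and $H$ decays at most polynomially.
\end{itemize}

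Fix $0<x_1<x_2$, and $\eps\in(0,1/2)$ with $(x_2-2\eps)(1-2\eps)\ge x_1$. Let $z$ be large, and put $z':=(1-2\eps)z$. For large $t$, choose $\sigma$ with $zb(\sigma)=t$. Apply \eqref{eq:key} with $(u_1,u_2,v)=(x_1t,(1-\eps)t,\eps t)$. By \eqref{eq:conv},
\[
\limsup_{t\to\infty}\frac{a(x_1t)}{a(t)}\le\frac{H(z')}{H(x_1z)-e^{-\eps\delta z/L}} .
\]
Now choose $\sigma$ with $z'b(\sigma)=t$ instead, and take $(u_1,u_2,v)=(t,(x_2-\eps)t,\eps t)$. This gives
\[
\limsup_{t\to\infty}\frac{a(t)}{a(x_2t)}\le\frac{H(x_1z)}{H(z')-e^{-\eps\delta z'/L}} .
\]
Both denominators are positive for large $z$, and the product of the two right-hand sides tends to $1$ as $z\to\infty$. Hence
\[
\limsup_{t\to\infty}\frac{a(x_1t)}{a(t)}\le\liminf_{t\to\infty}\frac{a(x_2t)}{a(t)}\qquad\text{whenever }x_1<x_2 .
\]
It follows that $a(xt)/a(t)$ has a finite positive limit for all but countably many $x$. By Karamata's characterisation theorem \cite[Theorem 1.4.1]{BGT}, for which convergence on a set of $x$ of positive measure suffices, $a$ is regularly varying. Its index $\gamma$ lies in $[0,1]$, since $a$ increases and $a(t)=o(t)$.

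If $\gamma=0$, then $H_\sigma(2u)/H_\sigma(u)\to1$ as $u\to\infty$, uniformly in $\sigma$. Hence $H(2z)=H(z)$ for all $z>0$, which is incompatible with $H(0+)=1$ and $H(\infty)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}

Propositions \ref{prop:lin} and \ref{prop:sub} show that (i) implies (ii), and (iii) clearly implies (i).

Assume (ii). Fix $\lambda\in(0,1)$, and define $t'$ by $q(t')=\lambda q(t)$, that is, $\int_t^{t'}\dd w/a(w)=\log(1/\lambda)$. Since $a(w)/w\to c$, we have $t'/t\to\lambda^{-c}$. Also $\gamma=1$ when $c>0$. So in all cases
\[
\frac{\psi(\lambda q(t))}{\psi(q(t))}=\lambda\,\frac{a(t)}{a(t')}\longrightarrow\lambda^{1+c}.
\]
Thus $\psi$ is regularly varying with index $1+c$, and Theorem \ref{thm:lim} gives (iii).

Finally, if (i) holds, then $b(T)/a(T)$ stays in a compact subset of $(0,\infty)$ for large $T$, by (iii). So $b(T)=T$ requires $c>0$. The converse is Theorem \ref{thm:lim}(a).\qed

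\section*{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem:dom}.} We keep the notation of Section \ref{sec:sub} and put $\omega(t):=a(t)/t$, which tends to $0$. We start from a scale at which $a$ grows moderately, and use \eqref{eq:key} to carry this property to larger scales. The way to do so depends on the tail of $H$.

\medskip
\noindent\textbf{Case 1: $\sup_zzH(z)=\infty$.} Given $\delta\in(0,1]$, choose $z$ with
\[
zH(z)\ge32/\delta\qquad\text{and}\qquad zH(z)\ge\tfrac12\sup_{z'\le z}z'H(z').
\]
Then $H(z/9)\le18H(z)$. Suppose that $\sigma$ is large and $b(\sigma)\ge\delta\sigma$, and put $t:=zb(\sigma)/4$. We have $t\ge8\sigma$, and $\p(S>t/2)\le8/(z\delta)\le H(z)/4$ by \eqref{eq:S}. Apply \eqref{eq:key} with $u_1=4t$ and $u_2=v=t/2$. By \eqref{eq:conv},
\begin{equation}\label{eq:prop}
D(t)\le\frac{18H(z)+o(1)}{\frac34H(z)-o(1)}\le25 .
\end{equation}
Let $L:=\max(25,4/H(z))$. Since $H_\sigma(4t)\le a(L\sigma)/a(4t)+1/L$, we also have $a(4t)\le La(L\sigma)$ for large $\sigma$. Hence $D\le L$ on $[L\sigma,t]$.

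Use this first with $\delta=\delta(25)$. As $\omega\to0$, there are arbitrarily large $\sigma_0$ with $D(\sigma_0)\le4$. Put $\sigma_{j+1}:=zb(\sigma_j)/4$. By \eqref{eq:delta}, \eqref{eq:prop} and induction, $D(\sigma_j)\le25$ and $\sigma_{j+1}\ge8\sigma_j$ for all $j$. If $\sigma\in[\sigma_j,\sigma_{j+1}]$, then either $\sigma_j\in[\sigma/L,\sigma]$ or $D(\sigma)\le L$. By \eqref{eq:delta}, $b(\sigma)\ge\delta(L)\sigma$ for all large $\sigma$.

Now use \eqref{eq:prop} with $\delta=\delta(L)$ and the corresponding $z$. Every large $t$ has the form $zb(\sigma)/4$ with $\sigma$ large, so $D(t)\le25$.

\medskip
\noindent\textbf{Case 2: $\sup_zzH(z)<\infty$.} We may assume that $D(t)\ge2$ for arbitrarily large $t$, as otherwise there is nothing to prove.

\emph{Step 1: $b(\sigma)\le B\sigma$ for some $B$ and all large $\sigma$.} If $a(L\sigma)\ge2a(\sigma)$, then $1-H_\sigma(L\sigma)\ge\frac12\p(S\le\sigma)\ge\frac14$. Fix $z_0$ with $H(z_0)>3/4$. By \eqref{eq:conv}, for large $\sigma$,
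\begin{equation}\label{eq:upper}
a(L\sigma)\ge2a(\sigma)\quad\Longrightarrow\quad b(\sigma)\le L\sigma/z_0 .
\end{equation}
Let $D(\sigma)\ge2$. By \eqref{eq:upper} and the bound on $zH(z)$, there is a constant $C$ such that, for each fixed $j\ge1$, we have $H_\sigma(4^j\sigma)\le C4^{-j}$ once $\sigma$ is large. Then \eqref{eq:low}, with $t=4\sigma$, gives
\[
\prod_{i=1}^jD(4^i\sigma)=\frac{a(4^{j+1}\sigma)}{a(4\sigma)}\ge\frac{e^{-16}4^j}{C}\ge2^j,
\]
provided that $j$ was fixed large enough. So $D(4^i\sigma)\ge2$ for some $i\in[j]$. By induction, every interval $[\sigma,4^j\sigma]$ with $\sigma$ large contains a point where $D\ge2$. Hence $a(4^{j+1}\sigma)\ge2a(\sigma)$, and \eqref{eq:upper} applies.

\emph{Step 2: two-sided bounds.} There are arbitrarily large $\sigma$ such that $\omega(t)\le\omega(\sigma)$ for all $t\ge\sigma$. For these, \eqref{eq:low} gives $H_\sigma(u)\ge e^{-4}\sigma/(2\sigma+u)$. Taking $u=2zb(\sigma)\le2zB\sigma$, we get $H(z)\ge e^{-4}/(2+2Bz)$.

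Consequently there are positive constants $c_1\le1$, $c_2$, $C_1$ and $C_2$ with the following property. For every fixed $Y$, all large $\sigma$ and all $y\in[1,Y]$,
\begin{equation}\label{eq:three}
H_\sigma(y\sigma)\le C_1/y,\qquad \omega(y\sigma)\ge c_1\omega(\sigma),\qquad c_2\le yH_\sigma(yb(\sigma))\le C_2 .
\end{equation}
By monotonicity it is enough to check this when $y$ is a power of $2$. The first and third bounds then follow from \eqref{eq:conv} and Step 1. For $y\ge4$, the second follows from the first and \eqref{eq:low}, with $t=\sigma$ and $u=y\sigma/2$. For $y<4$ it holds because $a$ increases.

\emph{Step 3: the tail of $S$.} For $t\ge\sigma$, put
\[
V(\sigma,t):=\frac t\sigma\,\p\big(\sigma+S(\sigma)>t\big).
\]
The hazard rate of $S(\sigma)$ at $s$ is at least $1/(\sigma+s)$, so $V(\sigma,\cdot)$ is nonincreasing. Given $S(\sigma)>t-\sigma$, the excess over $t-\sigma$ has the law of $S(\sigma')$, where $\sigma'=a(T+t-\sigma)\le t$. Since $S(\sigma')$ increases stochastically with $\sigma'$,
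\begin{equation}\label{eq:subm}
V(\sigma,t')\le V(\sigma,t)V(t,t'),\qquad\sigma\le t\le t' .
\end{equation}

Let $C_0:=\max(c_1^{-2},4C_2/c_2)$, and fix $K\ge4$ with $\log(K/2)\ge16C_0C_1/c_1$. Call $\sigma$ \emph{good} if $\omega(K\sigma)\le C_0\omega(\sigma)$. Let $\sigma$ be large and good, and let $s\in[\sigma,K\sigma/2]$. Then
\[
\pi_T(s)\ge\frac{\p(S>s)}{\sigma+s}\ge\frac{\sigma V(\sigma,K\sigma)}{4s^2},\qquad
\frac{a(s)}{a(s+K\sigma/2)}\ge\frac{a(s)}{a(K\sigma)}\ge\frac{c_1s}{C_0K\sigma}.
\]
Integrating over these $s$ and using \eqref{eq:three}, we find
\[
\frac{2C_1}K\ge H_\sigma(K\sigma/2)\ge\frac{c_1\log(K/2)}{4C_0K}\,V(\sigma,K\sigma).
\]
Thus $V(\sigma,K\sigma)\le1/2$ for all large good $\sigma$.

\emph{Step 4: induction.} Let $\delta:=\delta(C_0K)$, and fix $n\ge2$ with $K^n\ge2B$ and $2^{2-n}\le c_2\delta/(2K)$. Suppose that $\sigma$ is large and that $\sigma,K\sigma,\dots,K^{n-1}\sigma$ are good. We claim that $t:=K^n\sigma$ is good.

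Since $D(\sigma)\le C_0K$, we have $\delta\sigma\le b(\sigma)\le B\sigma$ by \eqref{eq:delta} and Step 1. By Step 3 and \eqref{eq:subm},
\[
\p(S>t/2)\le\frac{2\sigma}tV(\sigma,K^{n-1}\sigma)\le2^{2-n}\frac\sigma t\le\frac{c_2b(\sigma)}{2Kt}.
\]
By \eqref{eq:three}, $H_\sigma(Kt)\ge c_2b(\sigma)/(Kt)$ and $H_\sigma(t/2)\le2C_2b(\sigma)/t$. So \eqref{eq:key}, with $u_1=Kt$ and $u_2=v=t/2$, gives $a(Kt)/a(t)\le4C_2K/c_2\le C_0K$. This proves the claim.

To start the induction, choose a large $\sigma$ with $\omega(K^n\sigma)\le\omega(\sigma)$, which exists because $\omega\to0$. For $0\le i<n$, \eqref{eq:three} gives
\[
\omega(K^{i+1}\sigma)\le\omega(K^n\sigma)/c_1\le\omega(\sigma)/c_1\le\omega(K^i\sigma)/c_1^2,
\]
so $K^i\sigma$ is good. Therefore $K^i\sigma$ is good for every $i\ge0$, and $D\le(C_0K)^2$ on $[\sigma,\infty)$.\qed

\end{document}
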